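# Symmetric presentations from lifted products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiman and Ulrich proved that a perfect ideal of grade 2 is self-linked exactly when row operations give its Hilbert–Burch matrix a maximal symmetric block. They also proved that row operations symmetrize every square presentation matrix of a Gorenstein perfect algebra of grade 1. We give a short proof of both results, in every characteristic and for presentations that need not be minimal. We lift multiplication through an extension, and the symmetric block is the Gram matrix of the relations under the lifted product. That a symmetric block forces self-linkage follows from Cramer's rule and cancellation.

## 1. Introduction

Two geometric situations give rise to symmetric matrices: a Gorenstein variety is projected onto a hypersurface, or two hypersurfaces touch along a subvariety of codimension 2. In algebraic terms, let $R$ be a Noetherian local ring. A finite $R$-algebra $B$, perfect of grade 1, is called *Gorenstein* if $\operatorname{Ext}^1_R(B,R)\cong B$ as $B$-modules. An ideal $I$ of grade 2 is called *self-linked* if $I=(f,g):I$ for some $f,g\in R$.

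The principal result of Kleiman and Ulrich [7, Thms. (2.3) and (2.6)] covers both situations. First, any square matrix presenting a Gorenstein $B$ can be made symmetric by row operations, and also by column operations. Second, a perfect $I$, presented by an $n$ by $n-1$ matrix, is self-linked if and only if row operations turn the last $n-1$ rows into a symmetric matrix. These statements are proved below as Theorems (2.2) and (3.2). The material of [7] on symbolic powers and normality is not treated here.

The statement about algebras goes back to Catanese [4]. Other proofs are due to Grassi [6] and, using Noether normalization, to Mond and Pellikaan [8]. For ideals, Valla [11] proved that a symmetric block is sufficient. According to [7], Ferrand proved the equivalence in an unpublished manuscript, assuming that 2 is a unit. Projective versions were given by Rao [9] and by Casnati and Catanese [3]. There is also a quick method of symmetrization by averaging, used by Beauville [1, Thm. B], but it divides by 2.

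To include characteristic 2, Kleiman and Ulrich work over a hypersurface ring $A=R/(\Delta)$. Given a self-linked ideal, they border its matrix to get a square matrix presenting $I/(\Delta)$, and they compute the $A$-dual of that module as a fractional ideal. They show that the Gram matrix of multiplication is a syzygy matrix over $A$, and that a symmetric lift $\psi$ belongs to a matrix factorization of $\Delta$. The desired matrix is $\Delta\psi^{-1}$. For the converse, they use a quadratic identity among minors and two periodic resolutions over $A$.

In Section 2, we work over $R$ itself and allow rectangular matrices. Lemma (2.1) lifts a commutative product through an arbitrary extension by $R$, and restricts it to the relations. The resulting matrix is symmetric by construction, and Nakayama's lemma shows that it is reached by row operations. No hypersurface, matrix factorization or inverse of a Gram matrix is needed. For an algebra, the hypothesis of the lemma is immediate from the definition of Gorenstein.

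In Section 3, we apply the same lemma to the product $I\times I\to(f,g)$ and the Koszul complex of $f,g$. The converse, Lemma (3.1), is read off from the product of the Hilbert–Burch matrix with one vector. It needs neither the quadratic identity and periodic resolutions of [7] nor the mapping cone of [11].

Several ingredients have precedents. Lifting a Gram matrix entry by entry is a step in [7], where the method is credited to [4], and it is familiar from the theory of linking forms [12]. Deriving symmetry from a commutative product on a resolution is an idea of Buchsbaum and Eisenbud [2]. Stenger [10] extended it to minimal resolutions of Gorenstein algebras of odd codimension, assuming that the base is regular and the algebra is birational onto its image. Hers is the closest argument to our proof of Theorem (2.2): in codimension 1, her pairing is an instance of the one used here. The linking elements of Lemma (3.1) are the usual ones. The relation (3.1.1) and the equality $\operatorname{Hom}(I,(f,g))=I$ both occur in [3]. What we add is Lemma (2.1), its application to the Koszul complex, and the direct proof of the converse.

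## 2. Lifted Products

In this section, we prove the lifting lemma and apply it to algebras. Rings and algebras are commutative, Hom and Ext are taken over $R$, and a star denotes the dual or the transpose.

We use the standard description of $\operatorname{Ext}^1$. If $M=F/L$ with $F$ free, then $\operatorname{Ext}^1(M,R)$ is the cokernel of the restriction map $F^*\to L^*$. An exact sequence
$$0\to R\to E\to W\to 0 \tag{2.0.1}$$
has a connecting map
$$\delta\colon \operatorname{Hom}(M,W)\to\operatorname{Ext}^1(M,R).$$
To compute $\delta(h)$, lift the composite $F\to M\xrightarrow{h}W$ to a map $F\to E$, and restrict the lift to $L$, where its values lie in $R$. Equivalently, $\delta(h)$ is the pullback along $h$ of the class of (2.0.1) in $\operatorname{Ext}^1(W,R)$. Every element of $\operatorname{Ext}^1(W,R)$ is the class of such a sequence.

**Lemma (2.1).** *Let $(R,\mathfrak m)$ be a local ring, and $M$ the cokernel of an injective map $\phi\colon R^r\to R^n$. Fix an exact sequence* (2.0.1) *and a symmetric bilinear map $b\colon M\times M\to W$. Suppose that every element of $\operatorname{Ext}^1(M,R)$ has the form $\delta(b(x,-))$ with $x\in M$. Then, for some $\varepsilon\in GL_n(R)$, the last $r$ rows of $\varepsilon\phi$ form a symmetric matrix.*

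**Proof.** Set $F:=R^n$ and $L:=\operatorname{Im}\phi$, and denote images in $M$ by a bar. The columns $\ell_1,\dots,\ell_r$ of $\phi$ form a basis of $L$.

Suppose first that $L\subset\mathfrak mF$. Take a basis $e_1,\dots,e_n$ of $F$, and lift $b(\bar e_i,\bar e_j)$ to $E$ for $i\le j$. These choices define a symmetric bilinear map
$$\beta\colon F\times F\to E$$
lifting $b$. It carries $F\times L$ into $R$, and so gives a map
$$\theta\colon F\to L^*,\qquad \theta(x):=\beta(x,-)|_L .$$
By the description of $\delta$, the class of $\theta(x)$ in $\operatorname{Ext}^1(M,R)$ is $\delta(b(\bar x,-))$. So the hypothesis says that $\theta(F)$ and the image of $F^*$ together generate $L^*$. The image of $F^*$ lies in $\mathfrak mL^*$, because the entries of $\phi$ lie in $\mathfrak m$. By Nakayama's lemma, $\theta$ is surjective.

In general, choose elements of $L$ that give a basis of the image of $L$ in $F/\mathfrak mF$. Let $C$ be their span, and complete them to a basis of $F$. Then $F=F'\oplus C$ and $L=L'\oplus C$, with all summands free and $L'\subset\mathfrak mF'$. Define $\beta$ on $F'$ as above. Extend it to $F$ by making $C$ orthogonal to $F'$ and giving $C$ the dot product, with values in $R\subset E$. The resulting $\theta$ is the direct sum of a surjection $F'\to L'^*$ and an isomorphism $C\to C^*$, so it is again surjective.

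Write $\theta$ as an $r$ by $n$ matrix, using the standard basis of $F$ and the basis of $L^*$ dual to the $\ell_i$. Since $\theta$ is surjective, its rows are linearly independent modulo $\mathfrak m$. So they are the last $r$ rows of an invertible matrix $\varepsilon$. The last $r$ rows of $\varepsilon\phi$ then form the matrix
$$\theta\phi=\bigl(\beta(\ell_j,\ell_i)\bigr)_{i,j},$$
which is symmetric. ∎

**Theorem (2.2).** *Let $B$ be an algebra over a local ring $R$, presented as a module by an $n$ by $n$ matrix $\phi$ whose determinant is a nonzerodivisor. Suppose that $\operatorname{Ext}^1(B,R)$ is a cyclic $B$-module, as it is when $B$ is Gorenstein. Then $\varepsilon\phi$ and $\phi\mu$ are symmetric for suitable $\varepsilon,\mu\in GL_n(R)$.*

**Proof.** The map $\phi$ is injective because $\det\phi$ is a nonzerodivisor. Represent a generator $\xi$ of $\operatorname{Ext}^1(B,R)$ by an exact sequence $0\to R\to E\to B\to0$, and let $b$ be the multiplication of $B$. Then $\delta(b(x,-))$ is the pullback of $\xi$ along multiplication by $x$, which is $x\xi$ by definition. So Lemma (2.1) provides $\varepsilon$. For $\mu:=(\varepsilon^{-1})^*$, the matrix $\phi\mu=\mu^*(\varepsilon\phi)\mu$ is symmetric as well. ∎

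**Remark (2.3).** The lemma also yields the version for modules, [7, Prop. (2.2)]. There $M$ is presented by an $n$ by $n$ matrix $\phi$ and is killed by a nonzerodivisor $\Delta$. Moreover, $b$ has values in $A:=R/(\Delta)$ and induces a surjection $M\to\operatorname{Hom}(M,A)$. The map $\phi$ is injective, since it becomes bijective when $\Delta$ is inverted. For (2.0.1), take $0\to R\xrightarrow{\Delta}R\to A\to0$. Then $\delta$ is surjective because $\Delta$ kills $\operatorname{Ext}^1(M,R)$, so the lemma applies.

Suppose instead that $b$ is alternating, and that $n$ has the same parity as the minimal number of generators of $M$. Then $C$ has even rank. Choose $\beta$ alternating on $F'$, and give $C$ the standard symplectic form. The same proof makes $\varepsilon\phi$ and $\phi\mu$ alternating.

## 3. Self-Linked Ideals

In this section, we characterize the self-linked perfect ideals of grade 2 in a Noetherian local ring $R$. We use two textbook facts.

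(a) If a proper ideal $(f,g)$ has grade 2, then $f,g$ is a regular sequence in either order, and so its Koszul complex resolves $R/(f,g)$; see [5, Cors. 17.5 and 17.7].

(b) (Hilbert–Burch) If $I$ is an ideal of grade 2 and $0\to R^{n-1}\xrightarrow{\phi}R^n\to I\to0$ is exact, then the maximal minors of $\phi$ generate $I$; see [5, Thm. 20.15].

**Lemma (3.1).** *Let $\sigma$ be a symmetric $r$ by $r$ matrix over $R$, and $a\in R^r$ a column. Suppose that the ideal $I$ of maximal minors of*
$$\phi:=\begin{pmatrix}a^*\\ \sigma\end{pmatrix}$$
*has grade 2. Set $w:=\operatorname{adj}(\sigma)\,a$, set $f:=a^*w$, and set $g:=\det\sigma$. Then $I=(f,g):I$.*

**Proof.** Set $J:=(f,g)$. Up to sign, the maximal minors of $\phi$ are $g$ and the entries of $a^*\operatorname{adj}(\sigma)$. That row is $w^*$ because $\sigma$ is symmetric. Thus $I=(g,w_1,\dots,w_r)\supset J$. Now,
$$\phi w=\begin{pmatrix}f\\ ga\end{pmatrix}\equiv0\pmod J. \tag{3.1.1}$$
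By Cramer's rule, every maximal minor of $\phi$ kills $w$ modulo $J$. Since also $g\in J$, we get $I^2\subset J$, that is, $I\subset J:I$. In particular, $J$ has the same radical as $I$, so $g,f$ is a regular sequence by (a).

Conversely, let $c\in J:I$, and write
$$cw=fp+gq\qquad\text{with } p,q\in R^r. \tag{3.1.2}$$
Multiply (3.1.2) by $\sigma$. Since $\sigma w=ga$, we get $f\sigma p\equiv0\pmod g$. So $\sigma p=gv$ for some $v\in R^r$. Multiplying by $\operatorname{adj}(\sigma)$ and cancelling $g$ gives $p=\operatorname{adj}(\sigma)v$.

Now multiply (3.1.2) by $a^*$. We get
$$cf\equiv f\,a^*p=f\,w^*v\pmod g.$$
Hence $c\equiv w^*v\pmod g$, and so $c\in I$. ∎

**Theorem (3.2).** *Let $I$ be a perfect ideal of grade 2 in a Noetherian local ring $R$, and fix any $n$ by $n-1$ matrix $\phi$ presenting $I$. Then $I$ is self-linked if and only if, for some $\varepsilon\in GL_n(R)$, the last $n-1$ rows of $\varepsilon\phi$ form a symmetric matrix.*

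**Proof.** The map $\phi$ is injective. Indeed, once a nonzerodivisor in $I$ is inverted, $\phi$ maps a free module of rank $n-1$ onto a projective module of the same rank.

Suppose that $\varepsilon$ exists. Since $\varepsilon\phi$ presents $I$, its maximal minors generate $I$ by (b). So $I$ is self-linked by Lemma (3.1).

Conversely, suppose that $I=J:I$ with $J=(f,g)$. Then $I^2\subset J\subset I$. So multiplication is a symmetric bilinear map $b\colon I\times I\to J$, and $f,g$ is a regular sequence by (a). For (2.0.1), take the Koszul sequence
$$0\to R\xrightarrow{\binom{g}{-f}}R^2\xrightarrow{(f\ \ g)}J\to0 .$$
It gives an exact sequence
$$\operatorname{Hom}(I,J)\xrightarrow{\ \delta\ }\operatorname{Ext}^1(I,R)\xrightarrow{\binom{g}{-f}}\operatorname{Ext}^1(I,R)^2 .$$
The second map is zero, because $I$ kills $\operatorname{Ext}^1(I,R)\cong\operatorname{Ext}^2(R/I,R)$. So $\delta$ is surjective.

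Let $h\in\operatorname{Hom}(I,J)$. Since $g\,h(f)=f\,h(g)$, we have $h(f)=cf$ for some $c\in R$. For every $y\in I$, we then have $f\,h(y)=y\,h(f)=fcy$, so $h(y)=cy$. Thus $c\in J:I=I$, and $h=b(c,-)$. The hypothesis of Lemma (2.1) therefore holds, and the lemma provides $\varepsilon$. ∎

**Example (3.3).** For a minimal presentation, the proof amounts to a formula. Let $d_1,\dots,d_n$ be the generators of $I$, and write
$$d_id_j=fP_{ij}+gQ_{ij}$$
with $P$ and $Q$ symmetric. Then $P\phi=g\,\theta^*$, and the symmetric block is $\phi^*P\phi/g$. Every choice of $P$ and $Q$ works.

For instance, let $R:=k[[x,y]]$ with $k$ any field. The ideal $I:=(x^2,xy,y^2)$ is self-linked by $f:=x^2$ and $g:=y^3$. We may take
$$\phi=\begin{pmatrix}y&0\\-x&y\\0&-x\end{pmatrix},\qquad
P=\begin{pmatrix}x^2&xy&y^2\\xy&y^2&0\\y^2&0&0\end{pmatrix}.$$
Then
$$\theta=\begin{pmatrix}0&0&1\\0&1&0\end{pmatrix},\qquad
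\theta\phi=\begin{pmatrix}0&-x\\-x&y\end{pmatrix}.$$
Applied to this block and the remaining row $a^*=(y\ \ 0)$, Lemma (3.1) returns the linking elements $y^3$ and $-x^2$.

## 4. References

[1] A. Beauville, *Determinantal hypersurfaces*, Michigan Math. J. **48** (2000), 39–64; arXiv:math/9910030.

[2] D. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. **99** (1977), 447–485.

[3] G. Casnati and F. Catanese, *Quadratic sheaves and self-linkage*, arXiv:math/0106104.

[4] F. Catanese, *Commutative algebra methods and equations of regular surfaces*, in "Algebraic Geometry, Bucharest 1982," Lecture Notes in Math. **1056**, Springer, 1984, pp. 68–111.

[5] D. Eisenbud, "Commutative Algebra with a View Toward Algebraic Geometry," Graduate Texts in Math. **150**, Springer, 1995.

[6] M. Grassi, *Koszul modules and Gorenstein algebras*, J. Algebra **180** (1996), 918–953.

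[7] S. Kleiman and B. Ulrich, *Gorenstein algebras, symmetric matrices, self-linked ideals, and symbolic powers*, Trans. Amer. Math. Soc. **349** (1997), 4973–5000. Statement numbers refer to arXiv:alg-geom/9509005.

[8] D. Mond and R. Pellikaan, *Fitting ideals and multiple points of analytic mappings*, in "Algebraic Geometry and Complex Analysis," Lecture Notes in Math. **1414**, Springer, 1989, pp. 107–161.

[9] P. Rao, *On self-linked curves*, Duke Math. J. **49** (1982), 251–273.

[10] I. Stenger, *A structure result for Gorenstein algebras of odd codimension*, arXiv:1910.00516.

[11] G. Valla, *On set-theoretic complete intersections*, in "Complete Intersections," Lecture Notes in Math. **1092**, Springer, 1984, pp. 85–101.

[12] C. T. C. Wall, *Quadratic forms on finite groups, and related topics*, Topology **2** (1963), 281–298.
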